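\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\tp}{\widetilde{\varphi}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\diag}{diag}

\title[Hypercyclic Toeplitz operators]{A characterization of hypercyclic Hardy-- and Bergman--Toeplitz operators with harmonic polynomial symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

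\begin{document}

\begin{abstract}
Shkarin asked for a description of the hypercyclic Toeplitz operators in terms of their symbols. We solve this problem on the Hardy space for all harmonic polynomials, that is, for all banded Toeplitz matrices. On the Bergman space we solve it for harmonic polynomials of arbitrary degrees outside an explicit closed set of measure zero. The criterion is a finite procedure of analytic continuation across the curve of the symbol. For these operators, hypercyclicity, weak mixing, mixing, chaos and frequent hypercyclicity are equivalent. We also construct a harmonic polynomial whose Toeplitz operator is hypercyclic on the Bergman space but not on the Hardy space, although the two operators have the same spectral picture.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\DD$ is the open unit disk, $\TT$ is the unit circle, and $\Hol(\DD)$ is the space of analytic functions on $\DD$. The $j$-th Taylor coefficient of $f$ is written $f_j$. In estimates, $c$, $C$ and $N$ are positive constants which may change from line to line.

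The \textit{Hardy space} $H^2$ and the \textit{Bergman space} $L_a^2$ consist of the $f\in\Hol(\DD)$ with
\[
\|f\|^2=\sum_{j\geqslant0}\omega_j|f_j|^2<\infty,
\]
where $\omega_j=1$ and $\omega_j=1/(j+1)$, respectively. They are closed subspaces of $L^2(\TT)$ and $L^2(\DD)$. For $\varphi\in C(\overline\DD)$, the compressions of multiplication by $\varphi$ to these subspaces are the \textit{Hardy--Toeplitz operator} $\mathbf T_\varphi$ and the \textit{Bergman--Toeplitz operator} $T_\varphi$.

An operator is \textit{hypercyclic} if it has a dense orbit. Extending an example of Rolewicz \cite{Rol}, Godefroy and Shapiro \cite{GS} determined the hypercyclic Toeplitz operators with co-analytic symbols on both spaces. Shkarin \cite{Shk} posed the problem for general symbols on $H^2$. The tridiagonal case was settled in \cite{Shk,BL} on $H^2$, and by Abad \cite{Aba}, after work of Leng and Zhao \cite{LZ}, on $L_a^2$.

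\begin{thm}[\cite{Shk,BL,Aba}]
Let $\varphi(z)=a\overline z+c_0+c_1z$ with $a\neq0$. Each of $\mathbf T_\varphi$ and $T_\varphi$ is hypercyclic exactly when $|a|>|c_1|$ and $\varphi(\DD)$ meets $\TT$.
\end{thm}

On the Hardy space, necessary conditions and sufficient conditions for symbols with rational co-analytic part were found in \cite{BL,ABCL}. For smooth symbols, Fricain, Grivaux and Ostermann went considerably further by using the similarity models of Yakubovich \cite{Yak1,Yak2}.

\begin{thm}[\cite{FGO}]\label{FGOthm}
Let $\varphi\in C^{1+\varepsilon}(\TT)$, $\varepsilon>1/2$, have non-vanishing derivative, finitely many self-intersections and non-positive winding numbers.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\mathbf T_\varphi$ is hypercyclic, then $\TT$ meets every component of the interior of $\sigma(\mathbf T_\varphi)$.
\item $\mathbf T_\varphi$ is hypercyclic if $\TT$ meets every component of $\sigma(\mathbf T_\varphi)\setminus\varphi(\TT)$ on which the winding number is larger in modulus than on all adjacent components.
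\end{enumerate}
\end{thm}

They also proved the converse of (a) under additional hypotheses on the curve. These hypotheses do not cover all trigonometric polynomials. On the Bergman space, Leng, Zhang and Zhao recently treated symbols with linear co-analytic part.

\begin{thm}[\cite{LZZ}]
Let $\varphi(z)=a\overline z+p(z)$, where $a\ne0$ and $p$ is analytic on $\overline\DD$. Suppose that $a/z+p(z)$ is univalent on $\{0<|z|<R\}$ for some $R>1$, that $\sigma(T_\varphi)$ meets both $\DD$ and $\CC\setminus\overline\DD$, and that on $\DD$ the function $z^2p'(z)/a$ stays at a positive distance from the set $\{\frac{k+2}{k+1}:k\geqslant0\}$. Then $T_\varphi$ is mixing, chaotic and frequently hypercyclic.
\end{thm}

In this paper we consider the harmonic polynomials
\begin{equation}\label{symbol}
\varphi(z)=q(\overline z)+p(z),\qquad m=\deg q\geqslant1,\quad n=\deg p\geqslant1,
\end{equation}
and write $\tp(z)=q(1/z)+p(z)$. (Constant $p$ is covered by \cite{GS}, and constant $q$ never gives a hypercyclic operator.) Our main result, Theorem \ref{main}, characterizes the hypercyclicity of $\mathbf T_\varphi$ for \emph{every} such $\varphi$, with no assumption on the curve $\varphi(\TT)$. It also characterizes the hypercyclicity of $T_\varphi$ whenever $\tp$ has $m+n$ distinct critical values, none of them on $\varphi(\TT)$. For each pair $(m,n)$ these symbols form an open set of full measure.

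The criterion has two parts. The first is a valence condition on $\tp$ for the Hardy space, and the absence of eigenvalues of $T_\varphi^*$ for the Bergman space. For the second, note that an eigenvector is determined by its first $m$ coefficients, so the eigenspaces form a subbundle of $\Omega\times\CC^m$ over each component $\Omega$ of $\CC\setminus\varphi(\TT)$. We start with the components that meet $\TT$, continue across the curve all the fields of eigenvectors that can be continued, take spans, and repeat. This stops after finitely many steps, and the condition is that all eigenvectors have been reached. On $H^2$ the procedure is linear algebra in the roots of $\tp(z)=\lambda$; see Remark \ref{explicit}.

On $L_a^2$, the assumption on critical values is needed only for the necessity of the second condition. The rest holds as soon as $\tp'\neq0$ on $\TT$. This includes the completeness of eigenvectors (Theorem \ref{complete}), the equivalence of five dynamical properties, and the Bergman space analogue of Theorem \ref{FGOthm} (Corollary \ref{geom}). We do not treat Bergman--Toeplitz operators for which $\tp'$ vanishes somewhere on $\TT$.

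The criterion cannot be replaced by a condition on the spectral picture. In Section \ref{S4} we show that the converse of Theorem \ref{FGOthm}(a) fails for harmonic polynomials, on both spaces. The same construction concerns a question in \cite{LZZ}, which asks for a symbol that is hypercyclic on $L_a^2$ but not on $H^2$. The example given there is not harmonic, whereas Theorem \ref{example} provides a harmonic polynomial.

The idea of passing information on eigenvectors across the curve comes from \cite{Yak1,Yak2,FGO}, where the role of the inverse branches of the symbol is already visible. Differential equations for eigenvectors on $L_a^2$ were used in \cite{SZ,Tik,GZZ}. The main new step is the converse direction: when the continuation does not reach all eigenvectors, a matrix Riemann--Hilbert problem produces a vector which obstructs hypercyclicity.

\section{Preliminaries}

Let $H$ be $H^2$ or $L_a^2$. We use the bilinear pairing $[f,g]=\sum\omega_jf_jg_j$, and annihilators always refer to it. For an operator $T$ on $H$, we denote by $A$ its transpose, so that $[Tf,g]=[f,Ag]$. The eigenvalues of $A$ are the conjugates of those of $T^*$.

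\subsection{Linear dynamics}

We refer to \cite{BM} for weak mixing, mixing, chaos and frequent hypercyclicity. Each implies hypercyclicity, and mixing implies weak mixing. Call a subset of $\CC$ \textit{spanning} if the eigenvectors of $T$ with eigenvalues in it span a dense subspace. The following criteria are due to Godefroy--Shapiro and Bayart--Grivaux.

\begin{thm}[{\cite[Corollary 1.10, Section 2.1, Remark 6.7, Corollary 6.24]{BM}}]\label{criteria}
If $\DD$ and $\CC\setminus\overline\DD$ are spanning, then $T$ is mixing. If the set of roots of unity is spanning as well, then $T$ is chaotic. If every subset of $\TT$ of full measure is spanning, then $T$ is frequently hypercyclic.
\end{thm}

In the next lemma, (a) and (b) are standard, and (c) is in the spirit of the local spectral conditions of \cite{FMM}.

\begin{lem}\label{obstruct}
Let $T$ be hypercyclic and $x\in H$.
\begin{enumerate}[label=\textup{(\alph*)}]
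\item $A$ has no eigenvalues.
\item If $\{A^kx\}$ is bounded, or if $x=A^kx_k$ for a bounded sequence $\{x_k\}$, then $x=0$.
\item If $(A-\lambda)u(\lambda)=h(\lambda)x$ a.e.\ on $\TT$, where $u:\TT\to H$ is bounded and measurable and $h\neq0$ is a polynomial, then $x=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is \cite[Proposition 1.17]{BM}. For (b), let $y$ have a dense orbit. In the first case $[T^ky,x]$ is bounded, so $x=0$. In the second case $[y,x]=[T^ky,x_k]$ tends to $0$ along a subsequence, and such vectors $y$ are dense.

For (c), add to $u(\lambda)$ the polynomial $\frac{h(A)-h(\lambda)}{A-\lambda}x$. The equation becomes $(A-\lambda)u(\lambda)=h(A)x$. The Fourier coefficients of $u$ are bounded and satisfy $A\widehat u(k)=\widehat u(k-1)$ for $k\neq0$, so $\widehat u(-1)=\widehat u(0)=0$ by (b). Hence $h(A)x=A\widehat u(0)-\widehat u(-1)=0$, and $x=0$ by (a).
\end{proof}

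\subsection{Toeplitz operators}

Let $\varphi$ be as in (\ref{symbol}). Write $\tp(z)=\sum_{k=-m}^nc_kz^k$ and $\Gamma=\varphi(\TT)$, and let $\cC$ be the set of critical values of $\tp$ on $\CC\setminus\{0\}$. The $m+n$ solutions of $\tp(z)=\lambda$ are the \textit{roots over $\lambda$}. We call $\varphi$ \textit{regular} if $\tp'\neq0$ on $\TT$, and \textit{generic} if $\cC$ has $m+n$ elements and $\cC\cap\Gamma=\varnothing$.

Generic symbols are regular, and they form an open set of full measure. Indeed, the critical points $z_j$ are simple off a hypersurface, as $z^{-m}+z^n$ shows. The critical values $v_j$ then satisfy $\partial v_j/\partial c_1=z_j$, so they are distinct off a hypersurface. Rescaling $z$ shows that $|z_j|=1$ only on a null set. Elsewhere $\partial(\tp(u)-v_j)/\partial c_1=u-z_j\neq0$ for $u\in\TT$, so $v_j\in\Gamma$ only on a null set.

\medskip
\noindent\textbf{Convention.} From now on, either $H=H^2$ and $T=\mathbf T_\varphi$ with $\varphi$ arbitrary, or $H=L_a^2$ and $T=T_\varphi$ with $\varphi$ regular.
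\medskip

The transpose $A$ is the Toeplitz operator with symbol $\psi(z)=\varphi(\overline z)$, and $\widetilde\psi(z)=\tp(1/z)$. Thus Sections \ref{ss1} and \ref{ss2} apply to $A$ as well, with $m$ and $n$ interchanged.

\subsubsection{The eigenvalue equation}\label{ss1}

The operator $T$ acts on formal power series by
\[
(Tf)_j=\sum_{k=0}^nc_kf_{j-k}+\sum_{k=1}^mc_{-k}\frac{\omega_{j+k}}{\omega_j}f_{j+k}.
\]
Hence $(T-\lambda)f=g$ has exactly one formal solution with a given \textit{initial vector} $a=(f_0,\dots,f_{m-1})$, and its coefficients are polynomials in $a$ and $\lambda$. If $|g|\leqslant1$ on a fixed disk about $0$ and $\lambda$ stays bounded, then $|f_j|\leqslant C^{j+1}(1+|a|)$.

Let $F(z)=\int_0^zf$. The co-analytic part of $T$ sends $f$ to $q(1/z)f-r$ on $H^2$, and to $(q(1/z)F)'-r$ on $L_a^2$. Here $r$ is the principal part at $0$, which depends only on $a$, and linearly. So our equation reads
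\begin{equation}\label{ode}
(\tp-\lambda)F'+\beta F=g+r,\qquad
\beta(z)=\begin{cases}0&\text{on }H^2,\\ \frac{d}{dz}q(1/z)&\text{on }L_a^2.\end{cases}
\end{equation}
In particular, $f$ continues along every path in the domain of $g$ which avoids $0$ and the roots, analytically in $\lambda$ and in the $c_k$. On $H^2$, the solutions for $g=0$ are
\begin{equation}\label{hardy}
f=\frac{R(z)}{z^m(\tp(z)-\lambda)},\qquad R\text{ a polynomial of degree less than }m.
\end{equation}
On $L_a^2$, put $\kappa=\beta/\tp'$. This rational function is not constant, since $\kappa(0)=1$ and $\kappa(\infty)=0$. A simple root $\zeta$ is a regular singular point of (\ref{ode}) with exponent $-\kappa(\zeta)$. For $g=0$ and fixed $r$, this gives:
\begin{itemize}
\item[($*$)] If $\kappa(\zeta)\notin\mathbb Z$, then (\ref{ode}) has exactly one solution which is single-valued in a punctured neighborhood of $\zeta$, and this solution is analytic at $\zeta$.
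\end{itemize}

All Jordan domains below contain $0$ and have piecewise smooth boundary.

\begin{lem}\label{equations}
Let $D$ be a Jordan domain, let $g$ be analytic on $\overline D$, and let $\lambda_0\notin\tp(\partial D)$. There are a disk $\Delta$ about $\lambda_0$ and linear equations
\[
\Lambda_k(\lambda)a=b_k(\lambda),\qquad k=0,1,\dots,
\]
with coefficients analytic on $\Delta$, which hold if and only if $f$ extends analytically to $D$. The corresponding homogeneous equations are those for $g=0$. The coefficients are also locally analytic in $c_{-m},\dots,c_n$.
\end{lem}

\begin{proof}
Continue $f$ to $\partial D$ along a fixed path in $D$ which avoids the roots over $\lambda_0$, and then once around $\partial D$. The equations say that all Taylor coefficients return to their initial values and that $\int_{\partial D}z^jf(z)\,dz=0$ for all $j\geqslant0$.
\end{proof}

Choosing a largest minor that does not vanish identically and applying Cramer's rule, we obtain three facts about such a system.
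\begin{enumerate}[label=(L\arabic*)]
\item Off a discrete set, the solution spaces of the homogeneous system are the fibers of a holomorphic subbundle of $\Delta\times\CC^m$.
\item If the system is solvable on a nonempty open set, then it has a solution which is meromorphic on $\Delta$.
\item If the homogeneous system has only the zero solution at $\lambda_0$, then there is an analytic function near $\lambda_0$ which equals the solution wherever one exists.
\end{enumerate}

\subsubsection{Cells and edges}\label{ss2}

The set $\Gamma\cap\TT$ is finite, since otherwise $\tp(z)\overline{\tp(1/\overline z)}\equiv1$ and $\tp$ would be a monomial. As $\Gamma$ is semialgebraic, there is a finite set $Z\subset\Gamma$ of \textit{vertices}, containing $\Gamma\cap(\TT\cup\cC)$, such that $\Gamma\setminus Z$ is an analytic submanifold consisting of finitely many open arcs, the \textit{edges}. We are free to enlarge $Z$. The finitely many components of $\CC\setminus\Gamma$ are the \textit{cells}. The edges cut a small disk about a vertex into \textit{corners}. The two sides of each edge are labeled $+$ and $-$; they may belong to the same cell.

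Put $d(\lambda)=\min\{1,\dist(\lambda,\Gamma)\}$ and $d_Z(\lambda)=\min\{1,\dist(\lambda,Z)\}$. By the {\L}ojasiewicz inequality \cite[Corollary 2.6.7]{BCR},
\begin{equation}\label{loj}
d\geqslant c\,d_Z^N\quad\text{on each closed semialgebraic set that meets $\Gamma$ only in $Z$.}
\end{equation}

Suppose that $\lambda_0\in\Gamma$ and that the roots $\zeta_1,\dots,\zeta_s$ over $\lambda_0$ which lie on $\TT$ are simple. This holds on edges, and on all of $\Gamma$ if $\varphi$ is regular. Take small disks $O_j$ about the $\zeta_j$. For $\lambda$ near $\lambda_0$, each $O_j$ contains exactly one root $\zeta_j(\lambda)$. Set
\[
J(\lambda)=\{j:|\zeta_j(\lambda)|<1\},\qquad
D_J=\Big(\DD\cup\bigcup_{j\in J}O_j\Big)\setminus\bigcup_{j\notin J}\overline{O_j}.
\]
The domains $\DD$ and $D_{J(\lambda)}$ differ by simply connected pieces without roots. Therefore, if $g$ is a polynomial,
\begin{equation}\label{DJ}
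f\text{ is analytic in }\DD\iff f\text{ is analytic in }D_{J(\lambda)}.
\end{equation}
Lemma \ref{equations} applies to each $D_J$ on a full disk about $\lambda_0$.

If $\lambda_0$ lies on an edge, then $\tp$ maps an arc of $\TT$ about each $\zeta_j$ onto an arc of the edge. So the values of $J(\lambda)$ on the two sides are complementary. If $\varphi$ is regular, one of these values is empty, because no arc is traversed in both directions. Indeed, the arc length parametrization $\gamma$ of $\Gamma$ is then real analytic on $\mathbb R$, and an identity $\gamma(t)=\gamma(t_0-t)$ on an interval would give $\gamma'(t_0/2)=0$.

\subsubsection{Closed systems}\label{ss3}

For $\lambda\notin\Gamma$, the operator $T-\lambda$ is Fredholm of index $w(\lambda)=-\wind(\Gamma,\lambda)$, and $m-w(\lambda)$ roots lie in $\DD$. Assume in this subsection that $A$ has no eigenvalues. Then $T-\lambda$ is onto, and the range of $A-\lambda$ is the annihilator of $E(\lambda)=\ker(T-\lambda)$. Over each cell $\Omega$, these kernels form a holomorphic bundle $E_\Omega$ of rank $w(\Omega)$. We identify eigenvectors with their initial vectors, so that $E_\Omega\subset\Omega\times\CC^m$. Note that for $\lambda\notin\Gamma$ and polynomial $g$, a solution which is analytic in $\DD$ is analytic on $\overline\DD$, and so lies in $H$.

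A \textit{crossing field} is a germ of a holomorphic $\CC^m$-valued function $a$ at a point of an edge such that $a(\lambda)\in E(\lambda)$ on both sides. A \textit{system} is a family $W$ of holomorphic subbundles $W_\Omega\subset E_\Omega$. It is \textit{full} on $\Omega$ if $W_\Omega=E_\Omega$. It is \textit{closed} if every crossing field which lies in $W$ on one side also lies in $W$ on the other.

Start with the system which is full on the cells meeting $\TT$ and zero on the others. If a crossing field lies in the current system on one side only, replace the subbundle on the other side by the smallest one that contains both it and this field. Each step raises a rank, so the procedure ends after at most $\sum_\Omega w(\Omega)$ steps. Its result is
\[
W_\varphi=\text{the smallest closed system which is full on all cells meeting }\TT.
\]

By a \textit{Puiseux series} at $\mu$ we mean a germ of a meromorphic function of $(\lambda-\mu)^{1/k}$ for some $k$. These series form an algebraically closed field. A meromorphic function on a cell is \textit{tame} if it continues meromorphically across every edge of the cell and is given by a Puiseux series in every corner. A subbundle is tame if the ratios of its Pl\"ucker coordinates are tame, and a system is tame if all its members are.

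For an edge $\gamma$, let $\cK_\gamma$ be the field of functions meromorphic near $\gamma$ and given by Puiseux series at both ends. A tame system $W$ determines two subspaces $W^\pm$ of $\cK_\gamma^m$.

\begin{lem}\label{cross}
The system $E=(E_\Omega)$ is tame, and every crossing field is holomorphic as an $H$-valued function. A tame system $W$ is closed if and only if
\begin{equation}\label{match}
W^+\cap E^-=W^-\cap E^+\quad\text{for every edge.}
\end{equation}
\end{lem}

\begin{proof}
On $H^2$, the space $E(\lambda)$ consists of the functions (\ref{hardy}) for which $R$ vanishes at the roots in $\DD$, so it depends algebraically on $\lambda$. On $L_a^2$, tameness follows from (\ref{DJ}) and (L1), because $J(\lambda)$ is constant in each corner and on each side of an edge.

By the identity theorem, a crossing field satisfies the equations of Lemma \ref{equations} for two domains $D_J$ with complementary index sets, on a full disk. So the corresponding solution is analytic in $\DD\cup\bigcup_jO_j$. Its boundary values on this domain are holomorphic in $\lambda$ for the supremum norm, and the maximum principle gives the second assertion. Finally, the crossing fields are the holomorphic vectors in the span of $E^+\cap E^-$ over the meromorphic germs. This gives (\ref{match}).
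\end{proof}

\section{Dynamical properties of Toeplitz operators with harmonic polynomial symbols}

Our criterion consists of the following two conditions.
\begin{enumerate}[label=(C\arabic*)]
\item On $H^2$: for all but finitely many $\lambda$, at most $m$ roots over $\lambda$ lie in $\overline\DD$.\\
On $L_a^2$: the operator $T_\varphi^*$ has no eigenvalues.
\item The system $W_\varphi$ is full on every cell.
\end{enumerate}
We begin with the necessity of (C1). Part (b) below shows that (C2) makes sense once (C1) holds.

\begin{prop}\label{C1}
\textup{(a)} If $T$ is hypercyclic, then \textup{(C1)} holds.

\textup{(b)} If \textup{(C1)} holds, then $A$ has no eigenvalues on $H$, and $A-\lambda$ is injective on $\Hol(\DD)$ for all but finitely many $\lambda\in\Gamma$.
\end{prop}

\begin{proof}
Let first $H=H^2$. If (C1) fails, there is a $\lambda_0\notin Z\cup\cC$ such that $\widetilde\psi-\lambda_0$ has fewer than $n$ zeros in $\DD$. Denote the zeros of $\widetilde\psi-\lambda$ by $z_j(\lambda)$. By (\ref{hardy}), applied to $A$, the function
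\[
u_\lambda(z)=\prod_{|z_j(\lambda)|\geqslant1}(z-z_j(\lambda))^{-1}
\]
satisfies $Au_\lambda=\lambda u_\lambda$ for $\lambda=\lambda_0$. If $\lambda_0\notin\Gamma$, it belongs to $H^2$, and $T$ is not hypercyclic. Otherwise the same equation holds on a short arc $\alpha$ of an edge, along which the unimodular zeros stay on $\TT$ and move with nonzero speed. For $b\in C(\alpha)$ put $x_b=\int_\alpha b(\lambda)u_\lambda\,|d\lambda|$. Partial fractions and the $L^2$-boundedness of the Cauchy integral on $\TT$ give $\|x_b\|\leqslant C\|b\|_\infty$. Moreover $Ax_b=x_{\lambda b}$, and $x_b(0)\neq0$ for a suitable $b$. Since $\alpha$ lies in $\DD$ or in $\CC\setminus\overline\DD$, Lemma \ref{obstruct}(b) shows that $T$ is not hypercyclic.

If (C1) holds, the open mapping theorem shows that over every $\lambda$ at most $m$ roots lie in $\DD$, counted with multiplicity. So $\widetilde\psi-\lambda$ always has at least $n$ zeros in $\overline\DD$. By (C1) it has at least $n$ zeros in $\DD$ for all but finitely many $\lambda$. Now (b) follows from (\ref{hardy}).

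On $L_a^2$, only the last assertion needs proof. Apply Section \ref{ss2} to $A$ near a point $\lambda_0\in\Gamma$. If $\lambda$ lies on an edge close to $\lambda_0$, then moving it to one side pushes all unimodular roots out of $\overline\DD$. Thus $J(\lambda)=J(\lambda')$ for an open set of $\lambda'\notin\Gamma$, where the homogeneous system for $D_{J(\lambda)}$ has only the zero solution. By (L1), this system has only the zero solution on a punctured neighborhood of $\lambda_0$. There are finitely many sets $J$, so (\ref{DJ}) and the compactness of $\Gamma$ finish the proof.
\end{proof}

\begin{lem}\label{lower}
If \textup{(C1)} holds, then $\|u\|\leqslant Cd(\lambda)^{-N}\|(A-\lambda)u\|$ for all $u\in H$ and $\lambda\notin\Gamma$.
\end{lem}

\begin{proof}
It suffices to consider $\lambda$ near a fixed $\lambda_0\in\Gamma$. On $H^2$ we have $A-\lambda=\mathbf T_{\psi_-}\mathbf T_{z^w\psi_+}$, where $w=w(\lambda)\geqslant0$ and
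\[
\psi_-=\prod_{|z_j|<1}(1-z_j/z),\qquad\psi_+=c_{-m}\prod_{|z_j|>1}(z-z_j).
\]
Every $z_j=z_j(\lambda)$ is at distance at least $cd$ from $\TT$, and the estimate follows.

Let $H=L_a^2$. We first show, using only regularity, that
\begin{equation}\label{apriori}
\|f\|\leqslant Cd^{-N}\big(\|(T-\lambda)f\|+|a|\big),\qquad f\in L_a^2,
\end{equation}
where $a$ is the initial vector of $f$. Put $g=(T-\lambda)f$ and assume $\|g\|+|a|=1$. Then $F$ is bounded on a fixed disk about $0$. For small $c$, on the annulus $U=\{1-cd\leqslant|z|<1\}$ we have
\[
|\tp(z)-\lambda|\geqslant\tfrac12|\tp(z/|z|)-\lambda|\geqslant d/2.
\]
Fix a radius of $\overline\DD$ containing no root over $\lambda_0$. Join a fixed point of this radius near $0$ to $z\in U$ by following the radius, then the inner circle of $U$, and then a radial segment. Since $\tp'\ne0$ on $\TT$, the integral of $|\tp-\lambda|^{-1}$ along this path is at most $C\log(2/d)$. Also $|g(z)|\leqslant(1-|z|)^{-1}$. Gronwall's inequality, applied to (\ref{ode}), gives
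\[
|F(z)|\leqslant Cd^{-N}\log\frac2{1-|z|},\qquad z\in U.
\]
By (\ref{ode}) again, $\|f\|_{L^2(U)}\leqslant Cd^{-N}$. The circular means of $|f|^2$ increase, so $\|f\|^2\leqslant Cd^{-1}\|f\|_{L^2(U)}^2$. This proves (\ref{apriori}), which also holds for $A$.

It remains to bound $u_j$ for $j<n$. Consider those $\lambda\notin\Gamma$ for which $J(\lambda)$ is a given set $J$. As $T-\lambda$ is onto, the system for $D_J$ and $g=z^j$ is solvable for them. By (L2) it has a meromorphic solution, and $|a(\lambda)|\leqslant C|\lambda-\lambda_0|^{-N}\leqslant Cd^{-N}$ near $\lambda_0$. By (\ref{DJ}) and (\ref{apriori}), we obtain $v\in L_a^2$ with $(T-\lambda)v=z^j$ and $\|v\|\leqslant Cd^{-N}$. Since $\omega_ju_j=[v,(A-\lambda)u]$, the lemma follows.
\end{proof}

On $H^2$, for sufficiently regular curves, the next theorem is a consequence of Yakubovich's models \cite{Yak1,Yak2}. Our proof needs no model and applies to both spaces.

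\begin{thm}\label{complete}
If \textup{(C1)} holds, then the spaces $E(\lambda)$, $\lambda\notin\Gamma$, span a dense subspace of $H$.
\end{thm}

\begin{proof}
Let $x$ annihilate all these spaces. Then $x=(A-\lambda)u(\lambda)$, where $u$ is holomorphic off $\Gamma$ and $\|u\|\leqslant Cd^{-N}$. Let $b(\lambda)\in\CC^n$ be the initial vector of $u(\lambda)$.

Suppose that $\lambda_0\in\Gamma$ and that $A-\lambda_0$ is injective on $\Hol(\DD)$. Choose $t<1$ such that $\widetilde\psi-\lambda_0$ has no zeros in $\{t\leqslant|z|<1\}$. Then $A-\lambda_0$ is injective on $\Hol(t\DD)$. By (L3), with $D=t\DD$ and $g=x$, the function $b$ extends analytically to a neighborhood of $\lambda_0$. So by Proposition \ref{C1}, $b$ has only finitely many singular points.

The function $|b|^{1/(2N)}$ is subharmonic off these points, and is dominated by the locally integrable function $Cd^{-1/2}$. The mean value inequality shows that it is $O(|\lambda-\mu|^{-2})$ at each singular point $\mu$. Thus the singularities are poles, and $hb$ is entire for some polynomial $h\neq0$. By the recurrence, all Taylor coefficients of $h(\lambda)u(\lambda)$ are entire in $\lambda$. Integrating over a large circle, we get
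\[
h(A)x=-\frac1{2\pi\ii}\oint h(\lambda)u(\lambda)\,d\lambda=0.
\]
Since $A$ has no eigenvalues, $x=0$.
\end{proof}

The necessity of (C2) rests on three lemmas. The first controls $W_\varphi$ at the boundaries of the cells.

\begin{lem}\label{tame}
Assume \textup{(C1)}. If $H=H^2$, or if $\varphi$ is generic, then $W_\varphi$ is tame.
\end{lem}

\begin{proof}
We may assume $m\geqslant2$, since all subbundles of $\Omega\times\CC$ are tame. Write $W=W_\varphi$.

\textit{Step 1: a field of functions.} At each point of $\CC\setminus\cC$ we define a field $\cL$ of meromorphic germs. On $H^2$, it is generated over $\CC$ by the roots.

On $L_a^2$, consider (\ref{ode}) with $g=0$. For the initial vector $e=(0,\dots,0,1)^{\mathsf T}$ we have $r=0$. Continuation along a loop $\ell$, based near $0$ and avoiding the roots, changes a solution by a multiple of this homogeneous solution. So it acts on initial vectors by a matrix $M_\ell=I+e\,t_\ell$, where the row vector $t_\ell$ is analytic in $\lambda$. A small loop about $0$ acts trivially. For a simple loop about a root $\zeta$, we have $1+t_\ell e=\exp(-2\pi\ii\kappa(\zeta))\not\equiv1$. Let $\cL$ be generated over $\CC$ by the entries of all the $M_\ell$. By ($*$), for $\lambda$ outside a countable set, $E(\lambda)$ is the common kernel of the $t_\ell$ with $\ell\subset\DD$.

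In both cases $E$ is spanned by vectors in $\cL^m$. Moreover, the elements of $\cL$ continue along every path in $\CC\setminus\cC$ and remain in $\cL$. On $L_a^2$ this is seen by moving the loops together with the roots.

\textit{Step 2: a subsystem.} For a cell $\Omega$, the vectors in $\cL^m$ which lie in $W_\Omega$ are preserved by continuation in $\Omega\setminus\cC$. So they span a subbundle $W'_\Omega\subset W_\Omega$ over $\Omega\setminus\cC$, whose Pl\"ucker ratios belong to $\cL$. We claim that at each $\mu\in\Omega\cap\cC$ it is spanned by vectors with entries in the field $\cP$ of Puiseux series at $\mu$. On $H^2$ this is clear, and on $L_a^2$ it is proved in Step 3.

Granting the claim, the Pl\"ucker ratios are single-valued Puiseux series, so $W'_\Omega$ extends to $\Omega$. The system $W'$ is tame, because the elements of $\cL$ are algebraic on $H^2$, and $\cC\cap\Gamma=\varnothing$ on $L_a^2$. It is full wherever $W$ is. On an edge, $W'^+\cap E^-$ has a basis in $\cL^m$. Up to scalar factors, the basis vectors are crossing fields lying in $W$ on the $+$ side. So they lie in $W$, and hence in $W'$, on the $-$ side. By symmetry (\ref{match}) holds for $W'$. The minimality of $W$ gives $W=W'$.

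\textit{Step 3: the claim on $L_a^2$.} We work on the universal cover of a small punctured disk about $\mu$, and denote by $\rho$ the continuation once around $\mu$. Exactly two roots $\zeta_1,\zeta_2$ merge at $\mu$, inside a small disk $O$. Choose simple generating loops with matrices $M_j=I+e\,t_j$, $1\leqslant j\leqslant m+n$, so that the first two reach $O$ along a common path, the others avoid $O$, and $M_0=M_1M_2$ corresponds to $\partial O$. Then $M_0,M_3,\dots,M_{m+n}$ are analytic at $\mu$. Put
\[
\cL_0=\cL\cap\cP,\qquad\chi_j=1+t_je=\exp(-2\pi\ii\kappa(\zeta_j)),\qquad\chi=\chi_1\chi_2.
\]
Since $M_0=I+e(t_1+\chi_1t_2)$, the entries of $t_1+\chi_1t_2$ and the function $\chi$ lie in $\cL_0$.

The function $\chi$ is not constant. Indeed, the monodromy group of the roots is transitive and generated by transpositions, so it is the full symmetric group. If $\kappa(\zeta_1)+\kappa(\zeta_2)$ were constant, all sums $\kappa(\zeta_i)+\kappa(\zeta_j)$ with $i\neq j$ would equal this constant. As $m+n\geqslant3$, the function $\kappa$ would be constant.

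Let $\nu=(\chi_2-1)t_1-(\chi_1-1)t_2$, so that
\[
\nu e=0,\qquad e\,\nu=M_2M_1-M_1M_2.
\]
By ($*$), off a countable set, $\ker t_1\cap\ker t_2$ consists of the solutions which are analytic in a thin neighborhood of the union of $O$ and the common path. By (L1), the span of $t_1,t_2$ therefore extends holomorphically to $\mu$. The forms in this span which vanish on $e$ are the multiples of $\nu$. Hence $\nu=\tau\nu_0$, where $\tau$ is an entry of $\nu$ and $\nu_0\in\cL_0^m$. The passage from $(t_1,t_2)$ to $(t_1+\chi_1t_2,\nu)$ has determinant $1-\chi\ne0$. Consequently
\[
\cL=\cL_0(\chi_1,\tau).
\]

As $\cP$ is algebraically closed, $\chi_1$ either lies in $\cL_0$ or is transcendental over $\cP$. Under $\rho^2$, the roots $\zeta_1,\zeta_2$ make a full turn about each other. This fixes $\chi_1$ and conjugates $M_1,M_2$ by $M_0^{\pm1}$. Since $M_0(e\,\nu)M_0^{-1}=\chi e\,\nu$, we get $\rho^2\tau=\chi^{\pm1}\tau$. Every element algebraic over $\cP(\chi_1)$ has a finite $\rho$-orbit. So $\tau$ is either zero or transcendental over $\cP(\chi_1)$.

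Thus $\cL$ is generated over $\cL_0$ by at most two elements which are algebraically independent over $\cP$. Take a vector of $\cL^m$ lying in $W_\Omega$. After clearing denominators, it is a polynomial in these elements with coefficients in $\cL_0^m$. The bundle $W_\Omega$ is defined near $\mu$ by linear equations with analytic coefficients, so every coefficient of this polynomial lies in $W_\Omega$. The claim follows.
\end{proof}

A function in a corner at $\mu$ is \textit{moderate} if it continues analytically to the universal cover of a punctured disk about $\mu$, and is $O(|\lambda-\mu|^{-N})$ on every sector of finite opening, with $N$ depending on the sector. Derivatives of moderate functions are moderate.

\begin{lem}\label{RH}
For every edge $\gamma$, let $G_\gamma\in GL_m(\cK_\gamma)$ be analytic and invertible at all points of $\gamma$. Then there is a holomorphic function $Y:\CC\setminus\Gamma\to GL_m(\CC)$ which is moderate in every corner, continues analytically across each edge from both sides, and satisfies $Y^+=G_\gamma Y^-$.
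\end{lem}

\begin{proof}
It is enough to solve the problem near each point. Indeed, choose a cover by such neighborhoods in which no overlap contains a vertex. The quotients $Y_i^{-1}Y_j$ of local solutions have no jumps, and so define a holomorphic vector bundle on $\CC$. This bundle is trivial \cite[Theorem 30.4]{For}. Hence the $Y_i$ patch together after multiplication on the right by invertible holomorphic matrices.

Local solutions away from the vertices are obvious. Consider a vertex, say $0$, and let $\rho$ and $\cP$ be as above. The jump relations determine a solution from its value $Y_0$ in one corner. They are consistent exactly when $\rho Y_0=MY_0$, for a matrix $M\in GL_m(\cP)$ which is a product of branches of the $G_\gamma^{\pm1}$.

Choose $k$ with $\rho^kM=M$, and put $K=(\rho^{k-1}M)\cdots(\rho M)M$. The Jordan form over $\cP$ gives $K=L\diag(\mu_i)UL^{-1}$, where $U$ is a constant unipotent matrix commuting with $\diag(\mu_i)$. Replacing $k$ by a multiple replaces $K$ by a power, so we may assume that $\rho^k$ fixes $L$ and the $\mu_i$. Let $t=(2\pi\ii k)^{-1}\log\lambda$. Write $\mu_i=\exp(2\pi\ii n_it+g_i)$, where $n_i\in\mathbb Z$ and $g_i$ is analytic in $\lambda^{1/k}$ at $0$, making the same choice for equal $\mu_i$. Then
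\[
X=L\diag\big(\exp[\pi\ii n_it(t-1)+tg_i]\big)U^t
\]
satisfies $\rho^kX=KX$. Both $X$ and $X^{-1}$ are moderate, because $\operatorname{Re}t$ is bounded on sectors.

Put $\Theta y=M^{-1}\rho y$, so that $\Theta^kX=X$. The matrices
\[
X_l=\sum_{j=0}^{k-1}\Theta^j(\lambda^{l/k}X),\qquad0\leqslant l<k,
\]
are moderate and fixed by $\Theta$, and $\sum_l\lambda^{-l/k}X_l=kX$. So $m$ of their columns form a matrix $Y_0$ with $\rho Y_0=MY_0$ and $\det Y_0\not\equiv0$. The matrix $X^{-1}Y_0$ is moderate and fixed by $\rho^k$, hence has entries in $\cP$. Thus $\det Y_0$ has no zeros near $0$.
\end{proof}

\begin{lem}\label{separate}
Assume \textup{(C1)}. If $W\neq E$ is a tame closed system, then some nonzero $x\in H$ annihilates all fibers of $W$.
\end{lem}

\begin{proof}
We identify linear forms on initial vectors with polynomials of degree less than $m$, by means of the pairing. On each cell choose an $m\times m$ matrix $B$, with tame holomorphic entries, whose columns span the annihilator of $W$ off a finite set. On the unbounded cell, where $E=0$, take $B=I$.

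Let $\gamma$ be an edge. Restricted to $E^+\cap E^-$, the columns of $B^\pm$ span the annihilator of $W^\pm\cap E^\mp$. By (\ref{match}) the two spans coincide. So there is a $G_\gamma\in GL_m(\cK_\gamma)$ such that the columns of $B^+G_\gamma-B^-$ annihilate $E^+\cap E^-$. We can then write
\[
B^+G_\gamma-B^-=V^--V^+
\]
over $\cK_\gamma$, where the columns of $V^\pm$ annihilate $E^\pm$. Add to $Z$ the finitely many points of edges at which one of these matrices has a pole or $\det G_\gamma$ vanishes. Let $Y$ be given by Lemma \ref{RH}.

Put $\xi=BYy$ with a constant vector $y$. Then $\xi$ annihilates $W$. Since $W\ne E$ and $Y$ is invertible, we can choose $y$ so that $\xi$ does not annihilate $E$. Near $\gamma$, the functions $\alpha^\pm=V^\pm Y^-y$ annihilate $E^\pm$ and satisfy
\begin{equation}\label{glue}
\xi^++\alpha^+=\xi^-+\alpha^-.
\end{equation}
Choose disjoint open semialgebraic neighborhoods $U_\gamma$ of the edges, each cut by its edge into two halves, on which these functions are analytic. Let $\alpha=\alpha^\pm$ on the $\pm$ half. By (\ref{loj}), there is a function $\delta=c\,d_Z^N$ such that $d\geqslant2\delta$ outside $\bigcup U_\gamma$. Let $\vartheta$ be a smooth function of $d/\delta$ which equals $1$ for $d\leqslant\delta/2$ and $0$ for $d\geqslant\delta$. Let $\vartheta_0\in C_c^\infty(\CC)$ equal $1$ near $\sigma(T)$, and set
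\[
h(\lambda)=\prod_{\mu\in Z}(\lambda-\mu)^k,\qquad\Xi=h\,\vartheta_0\,(\xi+\vartheta\alpha).
\]

By (\ref{glue}), $\Xi$ is holomorphic across the edges. The functions $\xi$, $\alpha$, $\vartheta$ and their gradients grow at most like a power of $1/d_Z$. So for large $k$, the function $\Xi:\CC\to H$ is Lipschitz with compact support. Its derivative $\overline\partial\Xi$ vanishes where $d<\delta/2$. It annihilates $E(\lambda)$ almost everywhere, since it equals $h\alpha\,\overline\partial\vartheta$ on $\sigma(T)$. Therefore $\overline\partial\Xi=(A-\lambda)\eta$, with $\eta$ measurable and compactly supported. By Lemma \ref{lower}, $\eta$ is bounded if $k$ is large enough.

The Cauchy transform $\theta$ of $\eta$ is continuous, is $O(1/|\lambda|)$ at infinity, and satisfies $\overline\partial\theta=\eta$. Hence $\Xi-(A-\lambda)\theta$ is entire and bounded, and so equals a constant $x\in H$. For $f\in E(\lambda)$ we obtain
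\[
[f,x]=[f,\Xi(\lambda)]=h(\lambda)[f,\xi(\lambda)].
\]
Thus $x$ annihilates $W$ but not $E$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
Let $\varphi(z)=q(\overline z)+p(z)$, where $p$ and $q$ are non-constant polynomials. Let $T=\mathbf T_\varphi$ on $H^2$, or let $\varphi$ be generic and $T=T_\varphi$ on $L_a^2$. Then the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item Conditions \textup{(C1)} and \textup{(C2)} hold.
\item The eigenvectors of $T$ with eigenvalues in $\TT\setminus\varphi(\TT)$ span a dense subspace.
\item $T$ is hypercyclic.
\item $T$ is weakly mixing.
\item $T$ is mixing.
\item $T$ is chaotic.
\item $T$ is frequently hypercyclic.
\end{enumerate}
On $L_a^2$, if $\varphi$ is only assumed regular, then \textup{(b)--(g)} are still equivalent and follow from \textup{(a)}.
\end{thm}

\begin{proof}
(a) $\Rightarrow$ (b). Let $x$ annihilate $E(\lambda)$ for $\lambda\in\TT\setminus\Gamma$. Let $W_\Omega$ be the largest subbundle of $E_\Omega$ annihilated by $x$. By the identity theorem, $W$ is full on the cells meeting $\TT$. It is closed, since crossing fields are holomorphic in $H$. By (C2), $W=E$, and Theorem \ref{complete} gives $x=0$.

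(b) $\Rightarrow$ (c)--(g). First we check that $A$ has no eigenvalues. The eigenspaces of $T$ have dimension at most $m$. In each cell, off a discrete set, they are the fibers of a holomorphic bundle, by (L1). An eigenvector $x$ of $A$, with eigenvalue $\mu$, annihilates $\ker(T-\lambda)$ for $\lambda\neq\mu$. So (b) leaves only the possibility that $\mu\in\TT\setminus\Gamma$ and $x$ does not annihilate $\ker(T-\mu)$. In that case $\dim\ker(T-\lambda)$ jumps at $\mu$. On $H^2$ there are no jumps, by (\ref{hardy}). On $L_a^2$ jumps can occur, and there we include in (b) the requirement that $\dim\ker(T-\lambda)$ be locally constant on $\TT\setminus\Gamma$. This requirement holds automatically under (C1), hence under each of (a) and (c).

Now let $\Lambda$ be $\DD$, $\CC\setminus\overline\DD$, the set of roots of unity, or a subset of $\TT$ of full measure. It has an accumulation point in every cell meeting $\TT$. A vector that annihilates the eigenspaces over $\Lambda$ therefore annihilates $E_\Omega$ for all these cells, and vanishes by (b). So $\Lambda$ is spanning, and Theorem \ref{criteria} applies. Conversely, each of (d)--(g) implies (c).

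(c) $\Rightarrow$ (b). By Proposition \ref{C1}, (C1) holds. If $x$ annihilates $E(\lambda)$ for $\lambda\in\TT\setminus\Gamma$, then $x=(A-\lambda)u(\lambda)$ there, with $u$ continuous. Lemma \ref{lower} and (\ref{loj}) give $\|u\|\leqslant Cd_Z^{-N}$. So $hu$ is bounded for some polynomial $h\neq0$, and $x=0$ by Lemma \ref{obstruct}(c).

(c) $\Rightarrow$ (a). We know that (C1) and (b) hold. By Lemma \ref{tame}, the closed system $W_\varphi$ is tame. If it were not full, Lemma \ref{separate} would contradict (b). This is the only step that uses genericity.
\end{proof}

\begin{remark}\label{explicit}
On $H^2$, condition (C2) is purely algebraic. Let $\cL$ be the field generated by the roots of $\tp(z)=\lambda$. By (\ref{hardy}), $E_\Omega$ is the space of $R\in\cL[z]$ of degree less than $m$ which vanish at the roots in $\DD$. A step across an edge from $\Omega$ to $\Omega'$ is as follows. Take the polynomials in $W_\Omega$ that also vanish at the roots entering $\DD$ across this edge. Add them to $W_{\Omega'}$, together with their images under the permutations of the roots induced by loops in $\Omega'\setminus\cC$. The resulting span has single-valued algebraic Pl\"ucker ratios, so it is the required subbundle.
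\end{remark}

The Bergman space analogue of Theorem \ref{FGOthm} now follows.

\begin{coro}\label{geom}
Let $\varphi$ be regular.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $T_\varphi$ is hypercyclic, then $T_\varphi^*$ has no eigenvalues and $\TT$ meets every component of the interior of $\sigma(T_\varphi)$. The converse holds if $w\leqslant1$ on all cells.
\item $T_\varphi$ is hypercyclic if $T_\varphi^*$ has no eigenvalues and $\TT$ meets every cell on which $w$ is larger than on all cells sharing an edge with it.
\end{enumerate}
\end{coro}

\begin{proof}
(b) Label each edge so that $w$ is larger on the $+$ side. On this side $J(\lambda)=\varnothing$, so $E^-\subset E^+$ by (\ref{DJ}). A closed system which is full on the $+$ side is thus full on the $-$ side. Every cell is reached by such descents from a cell as in (b), so (C2) holds.

(a) Suppose that a component $O$ of the interior of the spectrum misses $\TT$. Let $W$ be zero on the cells contained in $O$, and full on the others. If an edge has a nonzero crossing field, then both its sides lie in one component of the interior of the spectrum. So $W$ is closed and tame, and Lemma \ref{separate} shows that Theorem \ref{main}(b) fails. If $w\leqslant1$, these components are the cells with $w=1$, and the converse follows from (b).
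\end{proof}

\section{Hypercyclicity on the Bergman space without hypercyclicity on the Hardy space}\label{S4}

In this section we prove the following result.

\begin{thm}\label{example}
There is a generic harmonic polynomial $\Psi$ such that $T_\Psi$ is hypercyclic and $\mathbf T_\Psi$ is not. The two operators have the same spectrum, essential spectrum and Fredholm indices, and their adjoints have no eigenvalues. The interior of their spectrum is connected and meets $\TT$.
\end{thm}

Take the polygonal path with successive vertices
\[
(-1,0),\ (2,0),\ (2,2),\ (0,2),\ (0,-2),\ (4,-2),\ (4,1),\ (1,1).
\]
Round its corners, and insert two small loops near $(0,-1)$ and $(3,1)$. Thicken it to a thin immersed band with smooth boundary. The band overlaps itself in four quadrilaterals: $Q_0$ at $(0,0)$, $Q_1$ at $(2,1)$, and $Q_2,Q_3$ at the two loops. They cut it into nine further cells, which are met in the order
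\[
S_0\;Q_0\;S_1\;Q_1\;S_2\;Q_0\;S_3\;Q_2\;S_4\;Q_2\;S_5\;Q_3\;S_6\;Q_3\;S_7\;Q_1\;S_8.
\]
A smooth Jordan curve closely surrounding the polygonal arc with vertices $(-\frac12,0)$, $(-\frac12,-3)$, $(1,-3)$, $(1,0)$ meets $S_0$, $S_1$ and $S_5$, and stays away from the other cells of the band. After an orientation-preserving diffeomorphism of the plane, this curve is $\TT$.

Uniformize the band and approximate in $C^1(\overline\DD)$. We obtain a polynomial $q$, with $q'\neq0$ on $\overline\DD$, such that $\Phi(z)=q(1/z)$ maps $\Sigma=\{|z|\geqslant1\}\cup\{\infty\}$ onto a band with the same picture, and $\Phi(\infty)\in S_8$. Then $w=1$ on the $S_j$, $w=2$ on the $Q_i$, and $w=0$ elsewhere. The picture is stable under $C^1$-small perturbations of the curve, and we keep the names of the cells.

Along each side of $Q_i$ exactly one root lies on $\TT$. We call it the \textit{root of that side}. The \textit{entrances} of $Q_0,Q_1,Q_2,Q_3$ are their sides facing $S_0,S_1,S_5,S_5$, respectively. Let $R_i\subset\Sigma$ be the closed quadrilateral over $\overline{Q_i}$ which meets $\TT$ in two arcs $a_i$ and $b_i$, lying over the entrance and the opposite side. Thus $R_0$ lies between $S_2$ and $S_3$. Let $\Sigma_0\subset\Sigma$ be the closed initial part of the band, up to and including $R_0$. The sets $\Sigma_0,R_1,R_2,R_3$ are disjoint and bounded.

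\begin{lem}\label{construct}
There are generic symbols $\Psi(z)=q(\overline z)+p(z)$, with $p$ arbitrarily small in $C^2(\overline\DD\cup\Sigma_0)$, with the following properties. The root $\zeta_i$ of the entrance of $Q_i$ continues analytically to a neighborhood of $\overline{Q_i}$. The function $\zeta_0$ is also the root of the opposite side of $Q_0$. Apart from this, no $\zeta_i$ is the root of another side of $Q_i$.
\end{lem}

\begin{proof}
The assertions about $\zeta_0$ hold whenever $p$ is small near $R_0$. For $i=1,2,3$, take an arc of a circle $|z|=1+\delta$ which cuts off a thin strip of $R_i$ along $b_i$ and ends just outside $R_i$. Let $p_0$ be the Cauchy integral of $z\Phi'(z)$ over these three arcs. It is analytic near $\overline\DD\cup\Sigma_0$. With suitable orientations, its continuation $p_i$ from $a_i$ to a neighborhood of $R_i$ equals $p_0-z\Phi'$ near $b_i$.

Let $\Phi_\varepsilon=\Phi+\varepsilon p_0$ with $\varepsilon>0$ small, and consider the cells of the curve $\Phi_\varepsilon(\TT)$. The inverse $\zeta_i$ of $\Phi+\varepsilon p_i$ is analytic near $\overline{Q_i}$ and sends the entrance into $\TT$. A point of $\overline{Q_i}$ near the opposite side has the form $\Phi_\varepsilon(u)$, with $u$ near $b_i$ and $|u|\geqslant1$, and there
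\[
\zeta_i(\Phi_\varepsilon(u))=(1+\varepsilon)u+O(\varepsilon^2).
\]
So $\zeta_i(\overline{Q_i})$ meets $\overline\DD$ only in the arc over the entrance. Hence the compact set
\[
\overline\DD\cup\Sigma_0\cup\zeta_1(\overline{Q_1})\cup\zeta_2(\overline{Q_2})\cup\zeta_3(\overline{Q_3})
\]
has connected complement. The functions $\varepsilon p_0$ near $\overline\DD\cup\Sigma_0$ and $\varepsilon p_i$ near $\zeta_i(\overline{Q_i})$ define one analytic function near this set. By Runge's theorem, it can be approximated by a polynomial $p$, uniformly on a neighborhood of the set. The required properties survive this approximation, and also a further small perturbation of $p$ and $q$ which makes $\Psi$ generic.
\end{proof}

\begin{lem}\label{noeig}
If $p$ is small enough in $C^2(\overline\DD)$, then $T_\Psi^*$ has no eigenvalues.
\end{lem}

\begin{proof}
Write $\Psi=\overline{q^*}+p$, where $q^*(z)=\overline{q(\overline z)}$. Let $P$ be the Bergman projection and $\mathcal H_gu=(I-P)(gu)$. If $(T_\Psi-\lambda)^*u=0$, then
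\[
\|\mathcal H_{\overline p}u\|=\|(\overline{\Psi-\lambda})u\|=\|(\Psi-\lambda)u\|\geqslant\|\mathcal H_{\overline{q^*}}u\|.
\]
The functions $\partial g$, $g\in C_c^\infty(\DD)$, are dense in the orthogonal complement of $L_a^2$. With $k=p'/(q^*)'$, integration by parts gives $\langle\overline pu,\partial g\rangle=\langle\overline{q^*}u,\partial(kg)\rangle$. By Poincar\'e's inequality, $\|\partial(kg)\|\leqslant\frac12\|\partial g\|$ when $k$ is small in $C^1$. Thus $\|\mathcal H_{\overline p}u\|\leqslant\frac12\|\mathcal H_{\overline{q^*}}u\|$. It follows that $\overline{q^*}u$ is analytic, so $u=0$.
\end{proof}

\begin{lem}\label{coburn}
Fix a Jordan domain $D$ and $\lambda\in\CC$. Consider the symbols \textup{(\ref{symbol})} which have exactly $m$ roots over $\lambda$ in $D$ and none on $\partial D$. For an open dense set of them, the equation $T_\varphi f=\lambda f$ has no nonzero solution analytic in $D$.
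\end{lem}

\begin{proof}
These symbols form a connected open set, as one sees by moving the roots. By Lemma \ref{equations}, the exceptional symbols form an analytic subset. This subset does not contain $\varphi+t$ for a large constant $t$. Indeed, $m$ roots are then near $0$ and the others are near $\infty$, so a solution analytic in $D$ belongs to $L_a^2$, while $T_\varphi+t-\lambda$ is invertible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Take $\Psi$ as in Lemmas \ref{construct} and \ref{noeig}. Then (C1) holds on $L_a^2$. It also holds on $H^2$, because $\Psi$ is regular and $w\geqslant0$. So both spectra equal the closed band, and the spectral assertions follow. In both spaces, the crossing fields at a side of $Q_i$ span a line in $E_{Q_i}$ near that side. The other edges carry no nonzero crossing fields.

\textit{The Hardy space.} In the notation of (\ref{hardy}), the line of a side is given by $R(\zeta)=0$, where $\zeta$ is the root of that side. Let $W$ be full on $S_0,S_1,S_5$ and zero on the other $S_j$, and let $W_{Q_i}$ be the line given by $R(\zeta_i)=0$. By Lemma \ref{construct}, $W_{Q_i}$ agrees with the line of a side exactly when that side faces $S_0$, $S_1$ or $S_5$. So $W$ is closed, (C2) fails, and $\mathbf T_\Psi$ is not hypercyclic.

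\textit{The Bergman space.} We prove two facts, the second after a small perturbation of $\Psi$.
\begin{enumerate}[label=(\roman*)]
\item No line subbundle of $E_{Q_i}$ agrees with the lines of two adjacent sides.
\item For $i=0,1$, no line subbundle of $E_{Q_i}$ agrees with the lines of both the entrance and the opposite side.
\end{enumerate}
For (i), use the notation of Section \ref{ss2} at the common vertex. Such a subbundle would give nonzero solutions analytic in $D_{\{1,2\}}$ for an open set of $\lambda$, and hence for all $\lambda$ near the vertex. This is impossible in the corner opposite to $Q_i$, where $w=0$.

For (ii), choose $\lambda_i\in Q_i$ and join it to the entrance and to the opposite side by two arcs in $Q_i$ which meet only at $\lambda_i$. Lift each arc by the root of its side. For $i=0$ the two lifts meet at $\zeta_0(\lambda_0)$. For $i=1$ we take $\lambda_1$ near the opposite side, at a point where the two roots differ, so that the lifts are disjoint. Let $D_0$ be the interior of $\overline\DD\cup\Sigma_0$, and let $D_1$ be the union of $\DD$ and thin neighborhoods of the two lifts for $i=1$. Each $D_i$ is a Jordan domain containing exactly $m$ roots over $\lambda_i$. By Lemma \ref{coburn}, after a small perturbation of $\Psi$, no nonzero solution for $\lambda_i$ is analytic in $D_i$. Moving $\lambda_0$ slightly, we may assume that ($*$) applies at all roots over $\lambda_0$.

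Suppose that a subbundle as in (ii) exists, and let $f\ne0$ be in its fiber over $\lambda_i$. Near either of the two sides, the fibers consist of solutions which are analytic at the root of that side. So these solutions are analytic in the union of $\DD$ and a thin neighborhood of the corresponding lift. The equations of Lemma \ref{equations} for this domain persist along the arc. Hence $f$ continues analytically along both lifts, including their end points.

For $i=1$, this says that $f$ is analytic in $D_1$, a contradiction. For $i=0$, the two continuations of $F$ are analytic at $\zeta_0(\lambda_0)$, so they coincide by ($*$). Together with an arc of $\TT$, the two lifts bound a part of $\Sigma_0$ which contains just one further root, the one between $S_0$ and $S_1$. Thus $F$ is single-valued around this root, and it is analytic there by ($*$). So $f$ is analytic in $D_0$, again a contradiction. This proves (ii).

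Now $W_\Psi$ is full on $S_0$, $S_1$ and $S_5$. Whenever it is full on some $Q_i$, it is full on the neighboring cells. By (ii) it is full on $Q_0$, hence on $S_2$ and $S_3$. By (ii) again it is full on $Q_1$, hence on $S_7$ and $S_8$. The cells $S_3,S_5$ face adjacent sides of $Q_2$, and $S_5,S_7$ face adjacent sides of $Q_3$. By (i), $W_\Psi$ is full on $Q_2$ and $Q_3$, hence on $S_4$ and $S_6$. So (C2) holds, and $T_\Psi$ is hypercyclic by Theorem \ref{main}.
\end{proof}

The same symbol shows that the converse of Corollary \ref{geom}(a) fails in general.

\begin{prop}
There is a generic harmonic polynomial $\varphi$ such that $T_\varphi^*$ has no eigenvalues and the interior of $\sigma(T_\varphi)$ is connected and contains $\TT$, but $T_\varphi$ is not hypercyclic.
\end{prop}

\begin{proof}
Take $\varphi=a\Psi+b$, with the constants chosen so that $\TT$ lies in the image of $S_0$, and keep the names of the cells and roots. Over $Q_0$, consider the eigenvectors which continue analytically to $\zeta_0(\lambda)$ along a path entering $\zeta_0(Q_0)$ through the arc over the entrance. Since $\zeta_0(Q_0)$ is simply connected and contains no other root, (L1) shows that they define a subbundle of $E_{Q_0}$. It is the line of the entrance, and by (i) and (ii) it differs from the lines of the other three sides. The system which is full on $S_0$, equal to this line on $Q_0$, and zero elsewhere is therefore closed. So (C2) fails.
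\end{proof}

\end{document}
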